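\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{qst}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}

\def\pc{{\pi^{\sf c}}}
\def\dist{{\sf dist}}
\def\zN{{\mathbb N}}
\newcommand{\bx}{\mathbin{\Box}}

\begin{document}

\title{Extremal bounds for cop pebbling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\it cop pebbling number}, $\pc(G)$, of a graph $G$ is the least number of cops that can be placed on $G$ so as to capture a moving robber, when the cops travel by pebbling steps: two cops leave a vertex and one arrives at a neighbor.
Clarke, Forkin, and Hurlbert (2023) conjectured, as an analogue of Meyniel's Conjecture, that every connected graph on $n$ vertices has $\pc(G)\le 2n/3+o(n)$.
They proved this for trees and cycles, and a theorem of Chambers, Kinnersley, Prince, and West (2009) gives the bound $4n/5$ in general.
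In this paper we prove the conjecture in the exact form $\pc(G)\le\lceil 2n/3\rceil$, which is best possible for every $n$.

The analogue of Graham's inequality, $\pc(G\bx H)\le\pc(G)\pc(H)$, is known to be false.
We prove that neither a constant factor nor any polynomial can repair it: the largest value of $\pc(G\bx H)$ over graphs with $\pc(G),\pc(H)\le m$ is $2^{\Theta(m)}$.
\end{abstract}

\section{Introduction}
\label{s:intro}

Graph pebbling and the game of Cops and Robbers both ask how many tokens are needed to reach a target in a graph.
In pebbling \cite{Chung} the target is fixed and the tokens pay a toll on each edge, while in Cops and Robbers \cite{AigFro,NowWin} the tokens travel for free and the target runs away.
Clarke, Forkin, and Hurlbert \cite{CFH} introduced a game that has both difficulties, along with its invariant $\pc(G)$ (defined below).
Meyniel's Conjecture (see \cite{Frankl}) predicts the largest number of ordinary cops that a connected graph on $n$ vertices can require, and the authors of \cite{CFH} posed the following counterpart for their game.

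\begin{cnj}
\label{j:main}
\cite{CFH}
Every connected graph $G$ on $n$ vertices satisfies $\pc(G)\le 2n/3+o(n)$.
\end{cnj}

All graphs are finite and simple, and games are played on connected graphs.
We write $N[v]$ for the closed neighborhood of $v$ and $\lg$ for the base 2 logarithm.
A {\it leaf} is a vertex of degree one.
A {\it configuration} is a function $C:V(G)\to\zN$ that records the number of cops on each vertex, and its {\it size} is $|C|=\sum_vC(v)$.
For adjacent vertices $u$ and $v$, the {\it pebbling step} $u\mapsto v$ takes two cops from $u$ and puts one on $v$.

The game begins with the cops choosing a configuration, after which the robber chooses a vertex.
In each {\it round} the cops make any number of simultaneous pebbling steps, with no cop taking part in more than one, and then the robber either stays where he is or moves to a neighbor.
He is {\it captured} as soon as he shares a vertex with a cop.
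A configuration is {\it winning} if the cops can force a capture from it, and the {\it cop pebbling number} $\pc(G)$ is the minimum size of a winning configuration.
By {\it free cops} we mean those of the ordinary game, each of whom may cross one edge per round at no cost.

If the robber is not allowed to move then we obtain the {\it optimal pebbling number} $\pi^*(G)$, so that $\pi^*(G)\le\pc(G)$.
Bunde, et al.\ \cite{BCCMW} proved that $\pi^*(G)\le\lceil 2n/3\rceil$, with equality for paths and cycles.
The authors of \cite{CFH} proved that $\pc(G)\le\lceil 2n/3\rceil$ when $G$ is a tree or a cycle.
They also observed that $\pc(G)$ is at most the {\it Roman domination number} $\gamma_R(G)$, which is the minimum size of a configuration in which every empty vertex has a neighbor with two cops.
Chambers, et al.\ \cite{CKPW} proved that $\gamma_R(G)\le 4n/5$ for $n\ge 3$, and that $\gamma_R(G)\le 8n/11$ for $n\ge 9$ and minimum degree at least two.
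Liu and Chang \cite{LiuCha} proved that $\gamma_R(G)\le 2n/3$ for minimum degree at least three.
To our knowledge, $4n/5$ has been the best general upper bound on $\pc(G)$.
It is sharp for $\gamma_R$, so Roman domination alone cannot give Conjecture \ref{j:main}.
We prove the conjecture, with the exact bound $\lceil 2n/3\rceil$, in Theorem \ref{t:main}.

The bound of \cite{BCCMW} is proved by passing to a spanning tree and then deleting three vertices at a time, at the price of two pebbles.
The first step is not available to us, because extra edges also help the robber.
For example, every graph of diameter two has a spanning tree on which four cops win, although such graphs can require arbitrarily many free cops.
We model our deletions on those of \cite{BCCMW}, but carry them out in $G$ itself.
A depth-first search lets us choose them so that the two new cops confine the robber, either to the smaller graph or to a single leaf, for as long as the other cops need.

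Our second subject is the cartesian product $G\bx H$.
Graham proposed that the pebbling number is submultiplicative on such products (see \cite{Chung}).
It was shown in \cite{CFH} that $\pc$ is not, and the following question was left open.

\begin{qst}
\label{q:prod}
Is there a constant $K$ such that $\pc(G\bx H)\le K\pc(G)\pc(H)$ for all $G$ and $H$?
\end{qst}

We answer it negatively in Theorem \ref{t:lower}, where the product needs exponentially more cops than its factors.
We show in Theorem \ref{t:upper} that nothing worse than exponential growth can occur.

Section \ref{s:main} states the results, Section \ref{s:tech} collects the lemmas, and Sections \ref{s:pfmain}--\ref{s:pfupper} contain the proofs of the three theorems.

\section{Main Theorems}
\label{s:main}

Our first theorem proves Conjecture \ref{j:main}.

\begin{thm}
\label{t:main}
Every connected graph $G$ on $n$ vertices satisfies $\pc(G)\le\lceil 2n/3\rceil$.
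\end{thm}

For $k\ge 6$ we construct a graph $G_k$ as follows.
Begin with the tree with {\it root} $r$ in which every vertex of depth at most $k$ has exactly $2^k$ children and the vertices of depth $k+1$ have none.
Join every vertex of depth $k+1$ to $r$ by an edge.
Then add a new vertex $b$, the {\it base}, and join it to each tree vertex $u$ of depth $1,\ldots,k$ by a path of length 4 with new interior vertices, called the {\it spoke} of $u$.

Our second theorem answers Question \ref{q:prod}.

\begin{thm}
\label{t:lower}
For every $k\ge 6$ we have $\pc(G_k)\le 16k+3$ and $\pc(G_k\bx G_k)\ge 2^{k-5}$.
\end{thm}

Our third theorem bounds every product in terms of its factors.

\begin{thm}
\label{t:upper}
If $\pc(G)=p$ and $\pc(H)=q$ then $\pc(G\bx H)\le pq\,2^{p+q+\max\{p,q\}}$.
\end{thm}

These theorems have the following consequences.

\begin{cor}
\label{c:max}
For every $n\ge 1$, the maximum of $\pc(G)$ over connected graphs on $n$ vertices is $\lceil 2n/3\rceil$.
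A winning configuration of at most this size can be found in polynomial time.
\end{cor}

Paths attain the maximum, since $\pc(P_n)\ge\pi^*(P_n)=\lceil 2n/3\rceil$.
The algorithm is the induction of Section \ref{s:pfmain}, each stage of which performs one depth-first search, relocates the cops of at most one vertex, and adds two cops.

\begin{cor}
\label{c:prod}
Let $f(m)$ be the maximum of $\pc(G\bx H)$ over all $G$ and $H$ with $\pc(G),\pc(H)\le m$.
Then $2^{m/16-7}\le f(m)\le m^28^m$.
\end{cor}

The upper bound is Theorem \ref{t:upper}.
The lower bound is trivial for $m<99$, and otherwise follows from Theorem \ref{t:lower} with $k=\lfloor(m-3)/16\rfloor$.

\section{Technical Lemmas}
\label{s:tech}

\subsection{General Lemmas}
\label{ss:general}

The robber may choose any vertex and stay there, which gives the following fact.

\begin{fct}
\label{f:reach}
If $C$ is winning on $G$ then, for each vertex $v$, some (possibly empty) sequence of pebbling steps from $C$ puts a cop on $v$.
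\end{fct}

We have allowed the cops to make no step in a round, but this gains them nothing.
Indeed, suppose that they always move so as to minimize the worst-case number of remaining rounds.
Then they never pass, since the robber could stay put and repeat the position.
Every step loses a cop, and so we also have the following.

\begin{fct}
\label{f:time}
From a winning configuration of size $m$ the cops can force a capture within $m-1$ rounds.
\end{fct}

The next lemma converts a pebbling strategy into a strategy for free cops with limited fuel, a version of the game studied in \cite{FoGoPr}.

\begin{lem}
\label{l:fuel}
{\bf (Fuel Lemma)}
If $\pc(G)=m$ then $m$ free cops can capture the robber on $G$ within $m-1$ rounds, with no cop crossing more than $\lg m$ edges during the game.
\end{lem}

\begin{proof}
The free cops imitate the strategy of Fact \ref{f:time}.
All of them are active at the start.
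For each pebbling step $u\mapsto v$ we take two active cops on $u$.
The one who has crossed fewer edges so far (either one, in case of a tie) moves to $v$, and the other retires and never moves again.
The active cops always form the current configuration of the pebbling game, so the robber is captured within $m-1$ rounds.

Give each cop weight 1 at the start, and let a retiring cop hand all his weight to his partner.
An active cop who has crossed $i$ edges then has weight at least $2^i$.
This follows by induction, since partners who have crossed $i$ and $j\ge i$ edges have total weight at least $2^i+2^j\ge 2^{i+1}$.
No weight exceeds $m$, and so $i\le\lg m$.
\end{proof}

In the other direction we use an observation from \cite{CFH}.

\begin{lem}
\label{l:convoy}
{\bf (Convoy Lemma)}
\cite{CFH}
If $h$ free cops can capture the robber on $G$ within $t$ rounds then $\pc(G)\le h2^t$.
\end{lem}

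\begin{proof}
Replace each free cop by a group of $2^t$ cops, which halves each time it crosses an edge.
\end{proof}

\subsection{Reduction Lemmas}
\label{ss:reduction}

Moving pebbles from a leaf to its neighbor is a familiar device in optimal pebbling.
We check that it is also valid against a moving robber.

\begin{lem}
\label{l:leaf}
{\bf (Leaf Lemma)}
Let $\ell$ be a leaf of $G$ with neighbor $w$, let $C$ be a winning configuration, and obtain $C^*$ from $C$ by relocating all the cops of $\ell$ to $w$.
Then $C^*$ is winning, and some sequence of pebbling steps from $C^*$ puts two cops on $w$.
\end{lem}

\begin{proof}
For the first statement we may assume that $C(\ell)\ge 1$, so that $w$ is occupied in $C^*$.

Suppose that the robber starts outside $\{\ell,w\}$.
The cops imagine a game that begins from $C$, in which the robber makes the same moves and they follow a winning strategy.
In the real game they make all the imagined steps except those along the edge $\ell w$.
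Let $I$ and $R$ be the imagined and real configurations after some round, and let $j$ be the number of steps omitted so far.
By induction, $R$ and $I$ agree outside $\{\ell,w\}$, and
\[R(w)=I(w)+I(\ell)+j.\]
If $j=0$ then $I(\ell)=C(\ell)\ge 1$, so in every case $R(w)>I(w)$.
Hence the real steps of the next round are legal, and $w$ is always occupied.
In particular the robber cannot reach $\ell$, and he is captured in the real game no later than in the imagined one.

Now suppose that the robber starts at $\ell$.
If $C^*(w)\ge 2$ then he is captured in the first round.
Otherwise $C(\ell)=1$ and $C(w)=0$.
By Fact \ref{f:reach} there is a sequence of steps from $C$ that puts a cop on $w$, and we stop it when this first happens.
It contains no step out of $w$, hence none into $\ell$, and hence none out of $\ell$.
Thus it can be performed from $C^*$ while the relocated cop remains on $w$ and keeps the robber on $\ell$.
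This brings a second cop to $w$, and then $w\mapsto\ell$ captures the robber.

For the second statement, apply Fact \ref{f:reach} to $C^*$ and $\ell$.
Because $C^*(\ell)=0$, the sequence contains the step $w\mapsto\ell$, and just before that step there are two cops on $w$.
\end{proof}

Let $X\subset V(G)$ be such that $G-X$ is nonempty and connected, and let $a\in V(G)$.
We call the vertices of $X\setminus N[a]$ {\it remote}.
We say that the pair $(X,a)$ is {\it reducible} if every remote vertex is a leaf of $G$ at distance two from $a$, and at least one of the following holds.
\begin{enumerate}
    \item[(R1)]
    The neighbor of each remote vertex lies in $G-X$.
    \item[(R2)]
    The vertex $a$ lies in $G-X$ and is adjacent to a leaf of $G-X$.
\end{enumerate}
In particular, $(X,a)$ is reducible when it has no remote vertices.

\begin{lem}
\label{l:reserve}
{\bf (Reserve Lemma)}
If $(X,a)$ is reducible and $C$ is winning on $G-X$, then $G$ has a winning configuration of size $|C|+2$.
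\end{lem}

\begin{proof}
If (R2) holds then, by the Leaf Lemma \ref{l:leaf}, we may assume that some sequence of steps from $C$ puts two cops on $a$.
Add to $C$ two cops on $a$, called the {\it reserve}.
The reserve waits on $a$ until we say otherwise, except that it captures the robber at once if he is ever in $N[a]$.
So we may assume that the robber avoids $N[a]$ while the reserve is waiting.
The only neighbor of a remote vertex lies in $N[a]$, so during this time he can neither enter nor leave a remote vertex.

If the robber starts in $G-X$ then he must remain there, since every vertex of $X$ is remote or in $N[a]$.
Because $G-X$ is an induced subgraph, the cops of $C$ capture him by their strategy on $G-X$.

Otherwise he starts at a remote vertex $z$, whose neighbor $y$ is adjacent to $a$.
If (R1) holds then the cops of $C$ bring a cop to $y$, by Fact \ref{f:reach}, and afterward the reserve makes the step $a\mapsto y$.
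If (R2) holds then the cops of $C$ bring two cops to $a$, and afterward these cops and the reserve make two steps $a\mapsto y$ in the same round.
Either way there are now two cops on $y$.
The robber cannot leave $z$, and $y\mapsto z$ captures him in the next round.
\end{proof}

\subsection{Branch Lemma}
\label{ss:branch}

For a tree vertex $u\ne r$ of $G_k$, define the {\it branch} $B(u)$ to consist of $u$, its descendants, and the interior vertices of the spokes of all of these.
The branches of distinct children of a vertex are disjoint, and each branch induces a tree in $G_k$.
The edges that enter $B(u)$ are of three kinds: the edge from the parent of $u$ to $u$, the first edges of spokes at $b$, and the edges from $r$ to vertices of depth $k+1$.

\begin{lem}
\label{l:branch}
{\bf (Branch Lemma)}
Let $u$ be a tree vertex of $G_k$ of depth $i$, where $1\le i\le k$, and let $x$ be its parent.
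Then every vertex $z\notin B(u)$ satisfies
\[\dist(z,u)\ge\min\{\dist(z,x)+1,\ 4,\ k+2-i\}.\]
\end{lem}

\begin{proof}
Take a shortest path from $z$ to $u$, and consider the last of its edges that enters $B(u)$.
If this edge is $xu$ then the path has length at least $\dist(z,x)+1$.
If it begins at $b$ then the path contains a whole spoke, and so has length at least 4.
Otherwise it ends at a vertex of depth $k+1$, and $k+1-i$ more edges are needed to reach $u$ inside $B(u)$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}
\label{s:pfmain}

In this section we prove Conjecture \ref{j:main} by finding a reducible pair near the bottom of a depth-first search tree.

\begin{proof}
We use induction on $n$.
One cop wins when $n=1$, and two cops win whenever some vertex is adjacent to all the others.
Thus we may assume that $G$ has no such vertex, and in particular that $n\ge 4$.
It suffices to find a reducible pair $(X,a)$ with $|X|\ge 3$, since then the Reserve Lemma \ref{l:reserve} and induction give
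\[\pc(G)\le\pc(G-X)+2\le\left\lceil\frac{2(n-3)}{3}\right\rceil+2=\left\lceil\frac{2n}{3}\right\rceil.\]

Let $T$ be a depth-first search spanning tree of $G$, so that every edge of $G$ joins a vertex to one of its ancestors in $T$.
The root is not adjacent to all other vertices, so $T$ has height at least two.
Let $w$ be the grandparent of a deepest vertex.
A {\it twig} is a set consisting of a child of $w$ together with all the children of that child.
The twigs partition the proper descendants of $w$, at least one twig has two or more vertices, and no edge of $G$ joins two different twigs.
Let $U$ be the set of vertices other than $w$ that lie in no twig.
Then $U$ is empty or induces a connected subgraph.

If some twig $X$ has at least three vertices, let $a$ be the child of $w$ in $X$.
Then $T-X$ is connected and $X\subseteq N[a]$, so $(X,a)$ is reducible.
Hence we may assume that every twig has one or two vertices.

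Call a twig {\it private} if it has no neighbor in $U$; its only neighbor outside itself is then $w$.
Choose a two-vertex twig $\{v,z\}$, with $v$ the child of $w$, and choose it to be private if possible.
At least one of the following three cases applies.

\begin{enumerate}
    \item
    \underline{\bf Case: no other twig is private.}

    Let $X=\{w,v,z\}$ and $a=v$.
    The graph $G-X$ is nonempty because $n\ge 4$.
    It consists of $U$ and the other twigs, each of which is connected and has a neighbor in $U$, so it is connected.
    Since $X\subseteq N[v]$, the pair is reducible.

    \item
    \underline{\bf Case: some one-vertex twig $\{u\}$ is private.}

    Let $X=\{v,z,u\}$ and $a=v$.
    Then $T-X$ is a spanning tree of $G-X$.
    The only remote vertex is $u$, which is a leaf of $G$ at distance two from $v$.
    Its neighbor $w$ lies in $G-X$, so (R1) holds.

    \item
    \underline{\bf Case: another two-vertex twig $\{v',z'\}$ is private.}

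    Here $v'$ denotes the child of $w$.
    By our choice, $\{v,z\}$ is private as well.
    Let $X=\{v,z,z'\}$ and $a=w$.
    Again $T-X$ is a spanning tree of $G-X$.
    We have $v\in N[w]$ and, because both twigs are private, each of $z$ and $z'$ is either adjacent to $w$ or a leaf of $G$ at distance two from $w$.
    Moreover, the only neighbor of $v'$ in $G-X$ is $w$, so (R2) holds.
\end{enumerate}

In each case $(X,a)$ is reducible and $|X|=3$, as required.
\end{proof}

\section{Proof of Theorem \ref{t:lower}}
\label{s:pflower}

On $G_k$ the cops can block the root and then shrink the robber's territory one level at a time.
On $G_k\bx G_k$ the robber can pass through the root in one coordinate, provided that he has just outrun the cops in the other.

\subsection{The Factor}
\label{ss:factor}

Place two cops on $r$ and $16k+1$ cops on $b$.
The cops on $r$ wait until the last round, and one cop on $b$ never moves.

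The cops play in stages $i=1,\ldots,k$.
At the start of stage $i$ the robber is in $B(u)$ for some $u$ of depth $i$, and a cop is stationed on the parent of $u$.
This holds for $i=1$, because the branches of the children of $r$ cover every vertex except $r$ and $b$.
All three kinds of edges that enter $B(u)$ begin at occupied vertices, so the robber cannot leave $B(u)$.

In stage $i$ a group of 16 cops travels from $b$ along the spoke of $u$, halving in each round, and the one cop who reaches $u$ is stationed there.
The robber cannot get behind the group, since it occupies each vertex of the spoke in turn and $b$ is occupied.
Hence, unless he has been captured, he is now in $B(u')$ for some child $u'$ of $u$.

After stage $k$ the robber is confined to the branch of a vertex of depth $k+1$.
This branch is a single neighbor of $r$, where the two cops on $r$ capture him.
Therefore $\pc(G_k)\le 16k+3$.

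\subsection{The Product}
\label{ss:product}

Suppose that $\pc(G_k\bx G_k)=m<2^{k-5}$.
By the Fuel Lemma \ref{l:fuel}, the robber can be captured by $m$ free cops, each of whom crosses at most $k-6$ edges.
We obtain a contradiction by showing that he can evade such cops forever.

The distance in $G_k\bx G_k$ is the sum of the distances in the two coordinates.
Call the position after the robber's move (or his initial choice) {\it safe} if every cop is at distance at least two from him.
The cops' reply to a safe position cannot capture him.

Suppose that one coordinate of the robber is a tree vertex $x$ of depth less than $k$.
A {\it descent} in that coordinate is a move that replaces $x$ by a child $u$ such that no cop currently has his corresponding coordinate in $B(u)$.
Such a child exists because $m<2^k$.

A descent that follows a safe position leads to a safe position.
To see this, fix a cop, and let $\delta$ and $\delta'$ be his distances from the robber in the moving coordinate and in the other one, just before the descent.
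Then $\delta+\delta'\ge 1$.
By the Branch Lemma \ref{l:branch}, his distance after the descent is at least $\min\{\delta+1,2\}+\delta'\ge 2$.

To begin, the robber picks a child $u$ of $r$ such that no cop has his first coordinate in $B(u)$, and starts at $(x,r)$, where $x\in B(u)$ is a tree vertex of depth $k$.
This is safe because $N[x]\subseteq B(u)$.
From any safe position $(x,r)$ with $x$ of depth $k$ he plays the following three phases.

\begin{enumerate}
    \item
    \underline{\bf He makes $k-2$ descents in the second coordinate.}

    All the resulting positions are safe.
    Fix a cop and, for $0\le i\le k-2$, let $\delta_i$ be the minimum of 4 and his distance from the robber in the second coordinate just after the $i^{\rm th}$ descent (at the start of the phase, for $i=0$).
    Let $e_i=1$ if this cop moves in the round of the $i^{\rm th}$ descent, and let $e_i=0$ otherwise.
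    Since $k+2-i\ge 4$, the Branch Lemma \ref{l:branch} gives
    \[\delta_i\ge\min\{\delta_{i-1}-e_i+1,\ 4\}\qquad(1\le i\le k-2).\]
    Thus $\delta_i$ never decreases, and it increases whenever $e_i=0$ and $\delta_{i-1}<4$.
    The cop crosses at most $k-6$ edges, so $e_i=0$ for at least four values of $i$, and $\delta_{k-2}=4$.
    Hence the phase ends with every cop at distance at least 4 in the second coordinate.

    \item
    \underline{\bf He moves to a child of $x$ and then to $r$ in the first coordinate.}

    His second coordinate does not change.
    Every cop is at distance at least 3 in that coordinate after the first of these moves, and at least 2 after the second.
    So both positions are safe.

    \item
    \underline{\bf He makes two more descents in the second coordinate.}

    Both positions are safe, and he ends at $(r,y)$ with $y$ of depth $k$.
\end{enumerate}

The robber now exchanges the roles of the two coordinates and repeats these phases indefinitely.
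He is never captured, and this contradiction shows that $\pc(G_k\bx G_k)\ge 2^{k-5}$.
\hfill$\Box$

\section{Proof of Theorem \ref{t:upper}}
\label{s:pfupper}

We use the standard method of following the robber's projection, which To\v{s}i\'c \cite{Tosic} applied to the cop number of a product.
Here the length of the game matters more than the number of cops, so we run the pursuits in the two coordinates in parallel.

\begin{proof}
A free cop who has met the robber can follow him from then on.
Hence the Fuel Lemma \ref{l:fuel} provides a strategy $\sigma_G$ for $p$ free cops on $G$, starting at vertices $x_1,\ldots,x_p$, with the following property.
Whatever walk the robber takes, with pauses and visits to occupied vertices allowed, some cop is on his vertex immediately after the cops' $p^{\rm th}$ turn.
Let $\sigma_H$ be such a strategy for $q$ free cops and $q$ turns on $H$, starting at $y_1,\ldots,y_q$.

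On $G\bx H$ we use two squads of $pq$ free cops.
In each squad, cop $(i,j)$ starts at $(x_i,y_j)$.

For the first $p$ rounds, cop $(i,j)$ of the first squad keeps his second coordinate fixed, and plays the part of cop $i$ of $\sigma_G$ against the robber's first coordinate.
After the cops' $p^{\rm th}$ turn there is an $i$ such that the cops $(i,1),\ldots,(i,q)$ all share the robber's first coordinate.
In each later round these $q$ cops act as follows.
If the robber's last move changed his first coordinate then they make the same change.
Otherwise they {\it advance}; that is, they play the next turn of $\sigma_H$ in the second coordinate.
In both cases they again share his first coordinate.
Between two consecutive advances the robber's second coordinate crosses at most one edge, so $\sigma_H$ is being played against a legal walk in $H$.
Therefore the robber is captured by the $q^{\rm th}$ advance.

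The second squad plays in the same way with the coordinates exchanged.
After round $q$ it advances whenever the robber's last move left his second coordinate unchanged, and it captures him by its $p^{\rm th}$ advance.

No move of the robber changes both coordinates, so at least one squad advances in every round after round $\max\{p,q\}$.
The game thus ends within $\max\{p,q\}+p+q-1$ rounds.
The result follows from the Convoy Lemma \ref{l:convoy} with $h=2pq$.
\end{proof}

\section{Comments}
\label{s:comments}

It was proved in \cite{CFH} that, for each $s$, every sufficiently large connected graph has $\pc(G)\le n-s$.
We can now say exactly how large.

\begin{cor}
\label{c:deficiency}
For $s\ge 1$, every connected graph on $n\ge 3s$ vertices satisfies $\pc(G)\le n-s$, and $3s$ cannot be replaced by $3s-1$.
\end{cor}

\begin{proof}
This follows from Corollary \ref{c:max}, because $n-\lceil 2n/3\rceil=\lfloor n/3\rfloor$.
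\end{proof}

Several problems remain open.

\begin{enumerate}
    \item
    Which graphs attain the bound of Theorem \ref{t:main}?
    They include all graphs with $\pi^*(G)=\lceil 2n/3\rceil$.
    \item
    Does $f(m)^{1/m}$ converge?
    By Corollary \ref{c:prod} its limit points lie between $2^{1/16}$ and 8, and we have not tried to optimize either constant.
    \item
    The robber's strategy in Section \ref{ss:product} needs more children at each vertex than there are cops.
    Is $\pc(G\bx H)$ bounded by a polynomial in $\pc(G)$ and $\pc(H)$ when both factors have bounded degree?
\end{enumerate}

\end{document}
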